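\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Extc}{\operatorname{Ext}^1_{\rm cyc}}
\newcommand{\Hc}{\operatorname{H}^1_{\rm cyc}}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{Conj}{Conjecture}
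\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Algebraic modules and periodic modules]{Algebraic Modules and Periodic Modules for Elementary Abelian $p$-Groups of Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Craven conjectured that an absolutely indecomposable module for $\ZZ/(p)\times\ZZ/(p)$ over a finite field of characteristic $p$, whose dimension is divisible by $p$, is algebraic if and only if it is periodic. We show that both implications fail for every odd prime, already over the prime field. A non-periodic algebraic module is obtained from an extension that splits along all $\pi$-points. A periodic module that is not algebraic is detected by the growth of its relative Heller shifts.
\end{abstract}

\maketitle

\section*{Introduction}
Let $G$ be a finite group and $k$ a field of characteristic $p>0$. Since $\modd G$ is usually wild, there is little hope of decomposing all tensor products of $G$-modules. It is therefore natural to ask which modules generate only a finite part of the category. Following Alperin \cite{Al1}, a $G$-module $M$ is called {\it algebraic} if, up to isomorphism, only finitely many indecomposable modules occur as direct summands of the tensor powers $M^{\otimes n}$. Permutation modules are algebraic, and so are all modules of groups with cyclic Sylow $p$-subgroups, cf.\ \cite[\S II.5]{Fe}.

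In \cite{Cr}, Craven related this notion to Heller shifts and Auslander-Reiten theory. He proved that at most one Heller shift of a non-periodic indecomposable module is algebraic, and that a component of the stable Auslander-Reiten quiver whose modules have complexity $\ge 3$ contains at most one algebraic module. For the smallest non-cyclic $p$-groups he proposed a homological criterion, supported by computational evidence. Projective modules are disregarded in its statement.

\begin{Conj}[{\cite[Conjecture E]{Cr}}]
Let $k$ be a finite field of characteristic $p$ and $M$ an absolutely indecomposable $k(\ZZ/(p)\!\times\!\ZZ/(p))$-module whose dimension is divisible by $p$. Then $M$ is algebraic if and only if $M$ is periodic.
\end{Conj}

\noindent
For $p=2$ this follows from Conlon's description \cite{Co} of the tensor products of modules for the Klein four-group. To our knowledge, neither implication has been decided for an odd prime. The purpose of this paper is to show that both of them fail for all odd primes.

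\begin{ThmA}
Let $p\ge 3$. There exists an absolutely indecomposable $\FF_p(\ZZ/(p)\!\times\!\ZZ/(p))$-module of dimension divisible by $p$ which is algebraic and has complexity $2$. In particular, this module is neither projective nor periodic.
\end{ThmA}

\begin{ThmB}
Let $p\ge 3$. There exists an absolutely indecomposable $\FF_p(\ZZ/(p)\!\times\!\ZZ/(p))$-module of dimension divisible by $p$ which is periodic and not algebraic.
\end{ThmB}

\noindent
All these properties persist under extension of the base field, so the conjecture fails in both directions over every finite field of odd characteristic. Theorem B also implies that, for $p\ge 3$, the periodic modules of a finite group are all algebraic only if its Sylow $p$-subgroups are cyclic.

Our approach has parallels in Farnsteiner's work \cite{Fa} on categories of modules that are defined via pull-backs along $\pi$-points. Two mechanisms govern the Auslander-Reiten theory of these categories. First, a {\it locally split} sequence, that is, one which splits along every $\pi$-point, produces a new module with known local invariants, see \cite[\S8]{CFP} and \cite[\S5.1]{Fa}. Second, two independent cohomology classes force the dimensions along an orbit of the Heller operator to grow, so that the orbit cannot stay inside a family of bounded dimension, see \cite[\S4.4]{Fa}. Algebraic modules are not considered in \cite{Fa}. The extension used to prove Theorem A is locally split, and the proof of Theorem B resembles a relative version of the second mechanism.

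After collecting some basic facts in Section 1, we consider in Section 2 the tensor product $X$ of the relative syzygies associated to four subgroups of order $p$. This is an endo-permutation module of the type studied in \cite{Da,Al2,Bo}. We show that there is, up to scalars, exactly one non-split extension $Z$ of $X$ by $k$ that splits over all cyclic subgroups. Section 3 is devoted to the symmetric powers of $Z$, and the module of Theorem A is a direct summand of $S^{p-1}(Z)$. The calculation was suggested by Atiyah's unipotent bundles \cite{At} on the elliptic curve branched over four points of the projective line, although this curve plays no role in the proofs. In Section 4 we pass to Heller shifts relative to a tensor product of two Carlson modules, in the sense of Okuyama and Carlson-Peng-Wheeler \cite{CPW}. Bockstein operators convert these into the ordinary Heller shifts of an exterior algebra on two generators, whose growth is known.

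\section{Algebraic modules and $\pi$-points}
Throughout, $k$ denotes a field of characteristic $p\ge 3$ and $E=\langle g\rangle\!\times\!\langle h\rangle\cong \ZZ/(p)\!\times\!\ZZ/(p)$. Modules are finite-dimensional, tensor products are taken over $k$, and $M\mid N$ means that $M$ is isomorphic to a direct summand of $N$. The stable category $\underline{\modd}\,E$ is a tensor triangulated category with suspension $\Omega^{-1}$. We write
\[ \HH^\ast(E,k)=k[\xi,\zeta]\otimes\textstyle\bigwedge(\varepsilon_1,\varepsilon_2),\]
where $\varepsilon_1,\varepsilon_2$ form a basis of $\HH^1(E,\FF_p)$ and $\xi,\zeta \in \HH^2(E,\FF_p)$ are their Bocksteins.

We refer to \cite[Chap.5]{Be} for the theory of varieties. The complexity $\cx_E(M)$ is the dimension of the variety of $M$. A non-projective indecomposable module is periodic if and only if it has complexity $1$.

Let $\fA_p:=k[T]/(T^p)$, with canonical generator $t$ and indecomposable modules $[1],\ldots,[p]$. A {\it $\pi$-point} of $E$ is a flat algebra homomorphism $\alpha:\fA_p\otimes K\lra KE$ for some extension field $K$ of $k$, cf.\ \cite{FP}. The pull-back $\alpha^\ast$ induces an exact functor between the stable categories. We do not assume that it commutes with tensor products. Given $\lambda\in k$, we define a $\pi$-point via
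\[ \alpha_\lambda(t):=(g\!-\!1)+\lambda(h\!-\!1).\]
If $k$ is algebraically closed, the theory of rank varieties \cite[\S5.8]{Be} shows that the set of those $\lambda$ for which $\alpha_\lambda^\ast(M)$ is not free equals $k$ when $\cx_E(M)=2$, and is finite otherwise.

\begin{Lemma}\label{AM1}
Let $G$ be a finite group.
\begin{enumerate}
\item Direct summands, finite direct sums and restrictions of algebraic $G$-modules are algebraic.
\item Let $K$ be an extension field of $k$. A $kG$-module $M$ is algebraic if and only if $M\otimes K$ is.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The assertions on summands and restrictions are clear. If $M_1,\ldots,M_r$ and $N_1,\ldots,N_s$ are the indecomposable summands of the modules $M^{\otimes n}$ and $N^{\otimes n}$ $(n\ge 0)$, then every indecomposable summand of $(M\oplus N)^{\otimes n}$ is a summand of some $M_i\otimes N_j$.

(2) If $M$ is algebraic, so is $M\otimes K$. For the converse, it suffices to show that non-isomorphic indecomposable $kG$-modules $M_1,M_2$ have no common non-zero summand after extension of scalars. The maps $M_1\to M_2\to M_1$ span a nilpotent ideal of $\End_G(M_1)$. This remains true over $K$, whereas a common summand would place a non-zero idempotent in that ideal.
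\end{proof}

\begin{Lemma}\label{AM2}
Let $k=\bar{\FF}_p$ and $M=M_0\otimes_{\FF_p}k$ for some $\FF_pE$-module $M_0$. Consider a property of indecomposable $kE$-modules that is invariant under Galois conjugation. Suppose that exactly one summand $U$ in a decomposition of $M$ into indecomposables has this property. Then $U\cong U_0\otimes_{\FF_p}k$ for some $U_0\mid M_0$.
\end{Lemma}

\begin{proof}
Choose an indecomposable summand $U_0$ of $M_0$ with $U\mid U_0\otimes_{\FF_p}k$. The indecomposable summands of $U_0\otimes_{\FF_p}k$ are Galois conjugates of $U$. They all have the given property, so there is only one of them.
\end{proof}

\section{A locally split extension}

\subsection{Extensions that split over cyclic subgroups}
Let $\cP\subseteq\modd E$ be the full subcategory of direct summands of direct sums of modules induced from subgroups of order $p$.

\begin{Definition}
Given $E$-modules $M,N$, we let $\Extc(M,N)\subseteq\Ext^1_E(M,N)$ be the subspace of classes whose restriction to each subgroup of order $p$ vanishes. We put $\Hc(N):=\Extc(k,N)$.
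\end{Definition}

\noindent
Note that $\Extc$ is an additive bifunctor with $\Extc(M,N)\cong\Hc(M^\ast\otimes N)$.

\begin{Lem}\label{CS1}
The following statements hold:
\begin{enumerate}
\item The category $\cP$ has finitely many indecomposable objects up to isomorphism. It is closed under duals and under tensor products with arbitrary modules.
\item If $P\in\cP$, then $p$ divides $\dim_kP$, and $\alpha_\lambda^\ast(P)$ is free for every $\lambda\in k\smallsetminus\FF_p$.
\item We have $\Hc(k)=(0)$. Moreover, $\Extc(M,N)=(0)$ whenever $M\in\cP$ or $N\in \cP$.
\item Let $(0)\to N'\to N\to N''\to(0)$ be an exact sequence that splits over each subgroup of order $p$. Then there is an exact sequence
\[ \Hom_E(M,N'')\lra\Extc(M,N')\lra\Extc(M,N)\lra\Extc(M,N'').\]
\end{enumerate}
\end{Lem}

\begin{proof}
(1) There are $p\!+\!1$ subgroups of order $p$, each having $p$ indecomposable modules. The closure properties follow from the tensor identity and the compatibility of induction with duality.

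(2) Let $H\subseteq E$ be a subgroup of order $p$. A module induced from $H$ is free over a complement of $H$, which gives the first claim. For $\lambda\notin\FF_p$, multiplication gives an isomorphism $\alpha_\lambda(\fA_p)\otimes kH\cong kE$, which gives the second.

(3) A homomorphism $E\to k$ vanishing on all cyclic subgroups is zero. If $P$ is induced from an $H$-module $Y$, then Shapiro's isomorphism $\HH^1(E,P)\cong\HH^1(H,Y)$ factors through restriction to $H$. Hence $\Hc$ vanishes on $\cP$, and (1) yields the assertion.

(4) The connecting homomorphism takes values in $\Extc(M,N')$, as it vanishes over each subgroup $H$ of order $p$. Since $\Ext^1_H(M,N')\to\Ext^1_H(M,N)$ is injective, every preimage in $\Ext^1_E(M,N')$ of an element of $\Extc(M,N)$ belongs to $\Extc(M,N')$. The assertion now follows from the long exact sequence.
\end{proof}

\subsection{Four relative syzygies}
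As $p\ge 3$, we may fix four distinct subgroups $H_1,\ldots,H_4\subseteq E$ of order $p$. We put $P_i:=k(E/H_i)$, embed $k$ as the space of invariants of $P_i$, and define
\[ X_i:=P_i/k, \ \ \ \ X:=X_1\otimes X_2\otimes X_3\otimes X_4, \ \ \ \ P_\bullet:=\bigoplus_{i=1}^4P_i, \ \ \ \ C:=P_\bullet/k,\]
where $k$ is embedded diagonally in $P_\bullet$.

\begin{Lem}\label{RS1}
The following statements hold:
\begin{enumerate}
\item The module $X$ is self-dual, $\dim_kX\equiv 1 \bmod p$, and $X\otimes X\cong k\oplus P$ for some $P\in\cP$.
\item There is an exact sequence $(0)\to C\to F_2\to F_3\to F_4\to X\to(0)$ with free modules $F_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The module $X_i$ is the inflation of the indecomposable $(p\!-\!1)$-dimensional $E/H_i$-module. It is therefore self-dual with $X_i\otimes X_i\cong k\oplus P_i^{p-2}$. Now apply Lemma \ref{CS1}(1).

(2) Take the tensor product of the four complexes $k\to P_i$, placed in degrees $0$ and $1$. By the K\"unneth formula, its only cohomology is $X$, in degree $4$. It begins with $k\to P_\bullet$, and its terms of degree $\ge 2$ are free because $P_i\otimes P_j\cong kE$ for $i\ne j$.
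\end{proof}

\noindent
We thus have an isomorphism $\HH^1(E,X)\cong\HH^4(E,C)$ that is compatible with restrictions to subgroups.

\begin{Prop}\label{RS2}
The space $\Hc(X)$ is one-dimensional, and it coincides with the image of
\[ \HH^4(E,P_\bullet)\lra\HH^4(E,C)\cong\HH^1(E,X).\]
The extensions defined by its elements split along every $\pi$-point.
\end{Prop}

\begin{proof}
Consider the exact sequence
\[ \HH^4(E,k)\stackrel{\rho}{\lra}\HH^4(E,P_\bullet)\lra\HH^4(E,C)\stackrel{\partial}{\lra}\HH^5(E,k).\]
By Shapiro's Lemma, $\rho$ is the restriction map into $\bigoplus_{i=1}^4\HH^4(H_i,k)\cong k^4$. It annihilates the multiples of $\varepsilon_1\varepsilon_2$ and evaluates the quadratic forms in $\xi,\zeta$ at four pairwise non-proportional vectors. Hence $\rho$ has rank $3$, so that $\dim_k\ker\partial=1$.

Let $u\in\HH^4(E,P_\bullet)$ and let $H$ be a subgroup of order $p$. If $H\ne H_i$, then $P_i|_H$ is free. Thus $u|_H=0$ unless $H=H_i$ for some $i$. In that case, $u|_H$ lies in
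\[ \HH^4(H_i,P_i)^{E}=\HH^4(H_i,k)\otimes P_i^E,\]
which is the image of $\HH^4(H_i,k)$ in $\HH^4(H_i,P_\bullet)$. In either case, $u|_H$ maps to zero in $\HH^4(H,C)$. This shows that $\ker\partial\subseteq\Hc(X)$.

Conversely, suppose that $\gamma\in\HH^4(E,C)$ restricts to zero on each $H_i$. The projection $P_\bullet\to P_i$ induces a morphism from $k\to P_\bullet\to C$ to $k\to P_i\to X_i$ which is the identity on $k$. Therefore $\partial(\gamma)=\partial_i(\gamma_i)$, where $\partial_i$ is the connecting map of the second sequence and $\gamma_i\in\HH^4(E,X_i)$ satisfies $\gamma_i|_{H_i}=0$. Write $E=H_i\times Q$. We have
\[ \HH^\ast(E,X_i)=\HH^\ast(H_i,k)\otimes\HH^\ast(Q,X_i),\]
and the kernel of the restriction to $H_i$ is $\HH^\ast(H_i,k)\otimes\HH^{\ge 1}(Q,X_i)$. It follows that
\[ \partial(\gamma)\in\HH^\ast(H_i,k)\otimes\HH^{\ge 2}(Q,k)=\xi_i\HH^\ast(E,k),\]
where $\xi_i$ is the inflation of a generator of $\HH^2(E/H_i,k)$. The $\xi_i$ are pairwise non-proportional linear forms in $\xi,\zeta$, and $\HH^\ast(E,k)$ is free over the factorial ring $k[\xi,\zeta]$. Consequently, the class $\partial(\gamma)$ of degree $5$ is divisible by the class $\xi_1\xi_2\xi_3\xi_4$ of degree $8$. Hence $\partial(\gamma)=0$, and $\Hc(X)=\ker\partial$.

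Finally, cubic forms take arbitrary values on four pairwise non-proportional vectors, so $\HH^6(E,k)\to\HH^6(E,P_\bullet)$ is surjective. Every $\gamma\in\ker\partial$ thus has Yoneda products $\gamma\xi=0=\gamma\zeta$. If $\alpha$ is a $\pi$-point, then one of $\alpha^\ast(\xi),\alpha^\ast(\zeta)$ is non-zero, and hence is an isomorphism in the stable category. Since $\alpha^\ast$ preserves Yoneda products, we obtain $\alpha^\ast(\gamma)=0$.
\end{proof}

\noindent
As $X$ is self-dual, $\Extc(X,k)\cong\Hc(X)$ is one-dimensional. We fix a generator $\delta$ that is defined over $\FF_p$, along with the corresponding non-split extension
\begin{equation}\label{Z}
(0)\lra k\lra Z\lra X\lra(0).
\end{equation}

\section{Non-periodic algebraic modules}

\subsection{Symmetric powers}
Let $z_0\in Z$ be the image of $1\in k$. The group $E$ acts on the algebra $B:=S(Z)/(z_0\!-\!1)$. This algebra is filtered by the images $B_j\cong S^j(Z)$ of the symmetric powers of $Z$. Setting $T_j:=S^j(X)$ and $B_{-1}:=(0)$, we obtain exact sequences
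\begin{equation}\label{B}
(0)\lra B_{j-1}\lra B_j\lra T_j\lra(0).
\end{equation}
An $H$-linear section of \eqref{Z} induces an $H$-linear isomorphism $S(X)\cong B$ that splits \eqref{B}. The class $b_j$ of \eqref{B} therefore belongs to $\Extc(T_j,B_{j-1})$. We denote by
\[ q_j:\Extc(X,B_j)\lra\Extc(X,T_j)\]
the map induced by the projection, and put $d:=\dim_kX$.

\begin{Lem}\label{SP1}
Let $0\le j\le p\!-\!1$. Then $\dim_kT_j\equiv 1\bmod p$, and the following statements hold:
\begin{enumerate}
\item If $j$ is even, then $T_j\cong k\oplus P$ for some $P\in\cP$.
\item If $j$ is odd, then $\Extc(X,T_j)=(0)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $d\equiv 1\bmod p$ and $j<p$, we have $\dim_kT_j=d(d\!+\!1)\cdots(d\!+\!j\!-\!1)/j!\equiv 1\bmod p$, as well as $T_j\mid X^{\otimes j}$. By Lemma \ref{RS1}, every even tensor power of $X$ is the sum of $k$ and an object of $\cP$. As $T_j\notin\cP$, this proves (1). For odd $j$, the space $\Extc(X,T_j)$ is a summand of $\Hc(X^{\otimes(j+1)})$, which vanishes by Lemma \ref{CS1}(3).
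\end{proof}

\noindent
Let $j\in\{1,\ldots,p\}$ be odd. We fix a decomposition $T_{j-1}=ks_j\oplus P$ with $s_j$ invariant and $P\in\cP$, and let $r_j:T_{j-1}\lra k$ be the projection with $r_j(s_j)=1$. In view of Lemma \ref{CS1}(3), $r_j$ induces an isomorphism
\[ (r_j)_\ast:\Extc(X,T_{j-1})\stackrel{\sim}{\lra}\Extc(X,k)=k\delta.\]
We let $c_j\in\Extc(X,B_{j-1})$ be the pull-back of $b_j$ along the homomorphism $X\lra T_j \ ; \ x\mapsto xs_j$.

\begin{Lem}\label{SP2}
If $j\in\{1,\ldots,p\}$ is odd, then $(r_j)_\ast(q_{j-1}(c_j))=j\delta$.
\end{Lem}

\begin{proof}
We put $T:=T_{j-1}$. For $f\in X^\ast$, let $\partial_f$ be the derivation of $S(X)$ extending $f$. Choose a $k$-linear section $\sigma:X\lra Z$. Then $\delta\in\HH^1(E,X^\ast)$ is represented by the cocycle $e\mapsto f_e:=e\sigma e^{-1}-\sigma$. The map $S^j(\sigma)$ is a $k$-linear section of $B_j\to T_j$, and modulo $B_{j-2}$ we have
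\[ eS^j(\sigma)e^{-1}-S^j(\sigma)=S^j(\sigma+f_e)-S^j(\sigma)\equiv\partial_{f_e}.\]
Consider the $E$-linear map
\[ \varphi:X^\ast\lra\Hom_k(X,\End_k(T)) \ \ ; \ \ \varphi(f)(x)(y):=\partial_f(xy).\]
By the above, the class to be computed is the image of $\varphi_\ast(\delta)\in\Extc(X,\End_k(T))$ under the map induced by the linear form $\theta\mapsto r_j(\theta(s_j))$ on $\End_k(T)$. This form agrees with the trace on the summand $\End_k(ks_j)$, which has a complement belonging to $\cP$. By Lemma \ref{CS1}(3), we may therefore replace it by the trace.

Let $x_1,\ldots,x_d$ be a basis of $X$ with dual basis $f_1,\ldots,f_d$. If $a\ne b$, the matrix of $\varphi(f_a)(x_b)$ relative to the monomial basis of $T$ has zero diagonal. The operator $\varphi(f_a)(x_a)$ multiplies $x_1^{n_1}\cdots x_d^{n_d}$ by $n_a\!+\!1$. Its trace is thus the number of monomials of degree $j\!-\!1$ in $d\!+\!1$ variables. Since $j\!-\!1<p$ and $d\equiv 1\bmod p$, we arrive at
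\[ \tr(\varphi(f)(x))=\frac{(d\!+\!1)\cdots(d\!+\!j\!-\!1)}{(j\!-\!1)!}\,f(x)=jf(x) \ \ \ \ \ \ \forall \ f\in X^\ast,\ x\in X,\]
which proves the assertion.
\end{proof}

\begin{Lem}\label{SP3}
The map $q_j$ is injective for $0\le j\le p\!-\!1$.
\end{Lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $j\ge 1$. Lemma \ref{CS1}(4) provides an exact sequence
\[ \Hom_E(X,T_j)\lra\Extc(X,B_{j-1})\lra\Extc(X,B_j)\stackrel{q_j}{\lra}\Extc(X,T_j).\]
By the inductive hypothesis, the second term embeds into $\Extc(X,T_{j-1})$. If $j$ is even, it therefore vanishes by Lemma \ref{SP1}(2). If $j$ is odd, it has dimension $\le 1$. It contains $c_j$, which is non-zero by Lemma \ref{SP2} and lies in the image of the first map. In both cases the first map is surjective, so that $q_j$ is injective.
\end{proof}

\noindent
We now put $W:=B_{p-1}\cong S^{p-1}(Z)$.

\begin{Prop}\label{SP4}
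The sequence \eqref{Z} splits after tensoring with $W$.
\end{Prop}

\begin{proof}
Lemma \ref{SP2} yields $q_{p-1}(c_p)=0$, whence $c_p=0$ by Lemma \ref{SP3}. We have $X\otimes T_{p-1}=(X\otimes ks_p)\oplus P$ for some $P\in\cP$. The pull-back of $b_p$ along the multiplication $X\otimes T_{p-1}\lra T_p$ restricts to $c_p$ on the first summand, and to an element of $\Extc(P,W)=(0)$ on the second. Hence this pull-back is zero.

The multiplication $Z\otimes W\lra B_p$ defines a morphism from the exact sequence
\[ (0)\lra W\lra Z\otimes W\lra X\otimes W\lra(0)\]
to $(0)\to W\to B_p\to T_p\to(0)$, which is the identity on $W$. The induced map $X\otimes W\lra T_p$ factors through the multiplication $X\otimes T_{p-1}\lra T_p$. The displayed sequence is thus a pull-back of a split sequence.
\end{proof}

\subsection{The direct summands of $W$}
We first determine the pull-backs of $W$ along the $\pi$-points $\alpha_\lambda$ with $\lambda\notin\FF_p$.

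\begin{Lem}\label{DS1}
If $\lambda\in k\smallsetminus\FF_p$, then $\alpha_\lambda^\ast(W)\cong p[1]\oplus n[p]$ for some $n\ge 0$.
\end{Lem}

\begin{proof}
Let $\cQ$ be the Verdier quotient of $\underline{\modd}\,E$ by the thick subcategory generated by $\cP$. By Lemma \ref{CS1}(1),(2), the tensor product descends to $\cQ$, and $\alpha_\lambda^\ast$ factors through $\cQ$.

In $\cQ$ we have $C\cong\Omega^{-1}(k)$, so that $X\cong\Omega^{-4}(k)$ by Lemma \ref{RS1}(2). Thus $\alpha_\lambda^\ast(X^{\otimes j})$ is stably isomorphic to $[1]$. For $j<p$, the same is true of its summand $\alpha_\lambda^\ast(T_j)$, whose dimension is prime to $p$.

By Proposition \ref{RS2}, the morphism $k\to\Omega^{-1}(X^\ast)$ adjoint to $\delta$ factors through $\Omega^{-4}(P_\bullet)$. Hence $\delta$ vanishes in $\cQ$, and $Z\to X$ is a split epimorphism in $\cQ$. Then so is $Z^{\otimes j}\to X^{\otimes j}$, as well as its direct summand $B_j\to T_j$ for $j<p$. Consequently, $W\cong\bigoplus_{j=0}^{p-1}T_j$ in $\cQ$, and the assertion follows.
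\end{proof}

\noindent
The divisibility statement in the next result rests on the trace argument of Benson-Carlson \cite{BC}.

\begin{Thm}\label{DS2}
Let $k=\bar{\FF}_p$. Then the following statements hold:
\begin{enumerate}
\item The module $W$ is algebraic.
\item The dimension of every direct summand of $W$ is divisible by $p$.
\item Exactly one summand $U$ in a decomposition of $W$ into indecomposables has complexity $2$. The module $U$ is defined over $\FF_p$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Proposition \ref{SP4} gives $Z\otimes W\cong(k\oplus X)\otimes W$. Since $W\mid Z^{\otimes(p-1)}$, it follows that
\[ W^{\otimes(n+1)} \ \mid \ Z^{\otimes n(p-1)}\otimes W\cong(k\oplus X)^{\otimes n(p-1)}\otimes W \ \ \ \ \ \ \forall \ n\ge 0.\]
By Lemma \ref{RS1}(1), each indecomposable summand of the right-hand side belongs to $\cP$ or is a summand of $W\oplus(X\otimes W)$. There are only finitely many such modules.

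(2) Let $W'\mid W$. Then \eqref{Z} splits after tensoring with $W'$, and hence after tensoring with $\End_k(W')$. If $p$ does not divide $\dim_kW'$, then the trace shows that $k\mid\End_k(W')$. This contradicts $\delta\ne 0$.

(3) Write $W=W_1\oplus\cdots\oplus W_r$ with indecomposable $W_i$, and let $\lambda\in k\smallsetminus\FF_p$. By Lemma \ref{DS1}, the module $\alpha_\lambda^\ast(W_i)$ is stably isomorphic to $a_i(\lambda)[1]$, where $\sum_ia_i(\lambda)=p$. Thanks to (2), each $a_i(\lambda)$ is divisible by $p$. Thus exactly one of the modules $\alpha_\lambda^\ast(W_i)$ is not free. Some index occurs in this way for infinitely many $\lambda$, and the corresponding summand $U$ has complexity $2$. Then $\alpha_\lambda^\ast(U)$ is not free for any $\lambda$. The other summands are therefore free along all $\alpha_\lambda$ with $\lambda\notin\FF_p$, and they have complexity $\le 1$. As $W$ is defined over $\FF_p$, Lemma \ref{AM2} applies.
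\end{proof}

\noindent
By Lemma \ref{AM1}, the $\FF_p$-form of $U$ is algebraic. This proves Theorem A.

\section{Periodic modules that are not algebraic}

\subsection{Bockstein operators}
For an $E$-module $M$, we put
\[ \cH(M):=\HH^\ast(E,M)/(\zeta\!-\!1)\HH^\ast(E,M).\]
This space is the sum of the components of degrees $0$ and $1$ of $\HH^\ast(E,M)[\zeta^{-1}]$. Hence $\cH$ is a $\ZZ/(2)$-graded homological functor on $\underline{\modd}\,E$. Its values are finitely generated modules over
\[ A:=\cH(k)=k[\xi]\otimes\textstyle\bigwedge(\varepsilon_1,\varepsilon_2).\]

Given a non-zero class $a\in\HH^{2n}(E,\FF_p)$ with $n\ge 1$, we choose a triangle
\[ \Omega^{2n}(k)\stackrel{a}{\lra}k\stackrel{\iota_a}{\lra}K_a\stackrel{\pi_a}{\lra}\Omega^{2n-1}(k)\]
that is defined over $\FF_p$. Thus $K_a$ is stably isomorphic to $\Omega^{-1}(L_a)$, where $L_a$ is the Carlson module of $a$, and its variety is the zero locus of $a$. Since $p$ is odd and $a$ has even degree, a result of Carlson \cite{Ca}, \cite[(5.9.6)]{Be} states that
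\begin{equation}\label{Carlson}
a\otimes\id_{K_a}=0 \ \ \text{in} \ \underline{\modd}\,E.
\end{equation}
For every module $M$ there is an exact sequence
\begin{equation}\label{LES}
\cH(M)\stackrel{a}{\lra}\cH(M)\stackrel{\iota_a}{\lra}\cH(K_a\otimes M)\stackrel{\pi_a}{\lra}\cH(M)\stackrel{a}{\lra}\cH(M),
\end{equation}
whose maps commute with the action of the even part of $A$. The Yoneda product $\beta_a:=\iota_a\pi_a$ is a stable self-map of $K_a$ of odd degree with $\beta_a^2=0$.

We apply this construction to $\xi$, to $\xi^2$ and to the nilpotent class $\eta:=\varepsilon_1\varepsilon_2$. Put
\[ V:=K_\xi\otimes K_\eta \ \ \ \text{and} \ \ \ L:=K_{\xi^2}.\]
The self-maps $\beta_1:=\beta_\xi\otimes\id$ and $\beta_2:=\id\otimes\beta_\eta$ of $V$ anticommute. They endow
\[ \Theta(M):=\cH(V\otimes M)\]
with the structure of a module over the exterior algebra $\Lambda:=\bigwedge(\beta_1,\beta_2)$. By \eqref{Carlson}, the finitely generated $A$-module $\Theta(M)$ is annihilated by $\xi$, so it is finite-dimensional. We thus have an additive functor $\Theta:\underline{\modd}\,E\lra\modd\Lambda$.

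By the same result, $\xi$ and $\eta$ act as zero on $V$. Hence $\iota:=\iota_\xi\otimes\iota_\eta:k\lra V$ becomes a split monomorphism in $\underline{\modd}\,E$ after tensoring with $V$. As $V$ is not projective, $\iota$ is non-zero. There results an exact sequence
\begin{equation}\label{N}
(0)\lra k\stackrel{\iota}{\lra}V\lra N\lra(0),
\end{equation}
defined over $\FF_p$, that splits after tensoring with $V$.

\begin{Lem}\label{BO1}
Let $M$ be an $E$-module.
\begin{enumerate}
\item The $\Lambda$-module $\Theta(V\otimes M)$ is free.
\item We have $\Theta(N\otimes M)\cong\Omega^{-1}_\Lambda(\Theta(M))\oplus({\rm free})$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Put $M':=V\otimes M$ and $r:=\dim_k\cH(M')$. Since $\xi$ and $\eta$ act as zero on $M'$ and on $K_\eta\otimes M'$, two applications of \eqref{LES} show that $\Theta(M')=\cH(V\otimes M')$ has dimension $4r$. They also show that $\pi_\xi\otimes\pi_\eta$ induces a surjection $\Theta(M')\to\cH(M')$ and that $\iota$ induces an injection $\cH(M')\to\Theta(M')$. Up to sign, the composite of these maps is $\beta_1\beta_2$. The generator $\beta_1\beta_2$ of the socle of $\Lambda$ thus acts with rank $r$ on a module of dimension $4r$, so the module is free.

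(2) Since \eqref{N} splits after tensoring with $V$, we obtain an exact sequence of $\Lambda$-modules
\[ (0)\lra\Theta(M)\lra\Theta(V\otimes M)\lra\Theta(N\otimes M)\lra(0).\]
As $\Lambda$ is local and self-injective, the assertion follows from (1).
\end{proof}

\begin{Lem}\label{BO2}
The following statements hold:
\begin{enumerate}
\item The trivial $\Lambda$-module $k$ is a direct summand of $\Theta(L)$.
\item The module $L$ is indecomposable in $\underline{\modd}\,E$.
\end{enumerate}
\end{Lem}

\begin{proof}
As $\xi^2$ is not a zero divisor of $A$, the sequence \eqref{LES} gives $\cH(L)\cong A/\xi^2A$.

(1) We first show that $\beta_1$ annihilates $\Theta(L)$. The kernel and the cokernel of the multiplication by $\eta$ on $A$ are free over $k[\xi]$. By \eqref{LES}, so is $\cH(K_\eta)$. Setting $M':=K_\eta\otimes L$, we conclude that $\cH(M')\cong\cH(K_\eta)/\xi^2\cH(K_\eta)$ is free over $k[\xi]/(\xi^2)$. Hence the kernel and the image of $\xi$ on $\cH(M')$ coincide. According to \eqref{LES}, these are the image of $\pi_\xi$ and the kernel of $\iota_\xi$, respectively. Thus $\beta_1=\iota_\xi\pi_\xi$ vanishes on $\Theta(L)=\cH(K_\xi\otimes M')$.

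It now suffices to find an element of $\Theta(L)$ that lies in the kernel of $\beta_2$, but not in its image. Put $M'':=K_\xi\otimes L$, so that $\Theta(L)\cong\cH(K_\eta\otimes M'')$. The map $\iota_\xi$ embeds $\cH(L)/\xi\cH(L)\cong\bigwedge(\varepsilon_1,\varepsilon_2)$ into $\cH(M'')$. The image $v$ of $1$ therefore satisfies $\eta v\ne 0$. The element $\iota_\eta(v)$ is annihilated by $\beta_2$. If $\iota_\eta(v)=\iota_\eta(\pi_\eta(w))$ for some $w$, then $v-\pi_\eta(w)\in\eta\cH(M'')$. Since $\eta\pi_\eta(w)=0$ and $\eta^2=0$, this gives $\eta v=0$, a contradiction.

(2) The algebra $A/\xi^2A$ is local, so $\cH(L)$ is an indecomposable $A$-module. Let $L'$ be a non-projective summand of $L$. Its variety is the line $\xi=0$. As $E$ is a $p$-group, this line is the support of $\HH^\ast(E,L')$. Since $\zeta$ does not vanish identically on it, we have $\cH(L')\ne(0)$. Hence $L$ has exactly one non-projective indecomposable summand.
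\end{proof}

\subsection{Relative Heller shifts}
A module is {\it $V$-projective} if it is a direct summand of $V\otimes M$ for some $M$. An exact sequence is {\it $V$-split} if it splits after tensoring with $V$. We use the following fact from \cite{CPW}. The $V$-split sequences make $\modd E$ a Frobenius exact category whose projective-injective objects are the $V$-projective modules. In particular, the relative Heller shift $\Omega_V^{-1}$ is an auto-equivalence of the quotient of $\modd E$ by the $V$-projective modules.

Tensoring \eqref{N} with a module $M$ shows that $\Omega_V^{-1}(M)\cong N\otimes M$ in this quotient. By Lemma \ref{BO1}(1), the functor $\Theta$ sends $V$-projective modules to free $\Lambda$-modules.

\begin{Thm}\label{RH1}
Let $k=\bar{\FF}_p$. Exactly one summand $U'$ in a decomposition of $N\otimes L$ into indecomposables is not $V$-projective. The following statements hold:
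\begin{enumerate}
\item The module $U'$ is defined over $\FF_p$.
\item The module $U'$ is periodic, and its dimension is divisible by $p$.
\item The module $U'$ is not algebraic.
\end{enumerate}
\end{Thm}

\begin{proof}
By Lemma \ref{BO2}(1), the $\Lambda$-module $\Theta(L)$ is not free, so $L$ is not $V$-projective. Free modules being $V$-projective, Lemma \ref{BO2}(2) shows that $L$ is indecomposable modulo $V$-projectives. The same then holds for $\Omega_V^{-1}(L)\cong N\otimes L$, which proves the first assertion.

(1) As $V$ is defined over $\FF_p$, relative projectivity is invariant under Galois conjugation. Hence Lemma \ref{AM2} applies.

(2) The module $U'$ is not projective, and its variety is contained in the variety of $L$, which is a line. Thus $\cx_E(U')=1$, and $U'$ is periodic. Moreover, $\alpha_\lambda^\ast(U')$ is free for some $\lambda$, so that $p$ divides $\dim_kU'$.

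(3) Let $n\ge 1$. By \eqref{Carlson}, $L$ is a summand of $L\otimes L$ in $\underline{\modd}\,E$. Hence $N^{\otimes n}\otimes L$ is a summand of $(N\otimes L)^{\otimes n}$ in $\underline{\modd}\,E$. Lemmas \ref{BO1}(2) and \ref{BO2}(1) now yield
\[ \Omega_\Lambda^{-n}(k) \ \mid \ \Theta(N^{\otimes n}\otimes L) \ \mid \ \Theta((N\otimes L)^{\otimes n}).\]
The module $(N\otimes L)^{\otimes n}$ is the direct sum of $(U')^{\otimes n}$ and a $V$-projective module. Since $\Omega_\Lambda^{-n}(k)$ is indecomposable and not free, it follows that
\[ \Omega_\Lambda^{-n}(k) \ \mid \ \Theta((U')^{\otimes n}) \ \ \ \ \ \ \forall \ n\ge 1.\]
The algebra $\Ext^\ast_\Lambda(k,k)$ is a polynomial ring in two variables, and $\dim_k\Omega_\Lambda^{-n}(k)=2n\!+\!1$.

If $U'$ were algebraic, each $(U')^{\otimes n}$ would be a direct sum of modules from a finite list $M_1,\ldots,M_r$. By the theorem of Krull-Remak-Schmidt, this would give $2n\!+\!1\le\max_i\dim_k\Theta(M_i)$ for all $n$, which is impossible.
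\end{proof}

\noindent
In view of Lemma \ref{AM1}(2), the $\FF_p$-form of $U'$ has the properties asserted in Theorem B. We conclude with an application to arbitrary finite groups.

\begin{Cor}\label{RH2}
Let $G$ be a finite group and $k$ a field of characteristic $p\ge 3$. Then the following statements are equivalent:
\begin{enumerate}
\item Every periodic $kG$-module is algebraic.
\item The Sylow $p$-subgroups of $G$ are cyclic.
\end{enumerate}
\end{Cor}

\begin{proof}
(2) $\Rightarrow$ (1). By Higman's Theorem, $kG$ has only finitely many indecomposable modules.

(1) $\Rightarrow$ (2). Suppose that the Sylow $p$-subgroups are not cyclic. As $p$ is odd, $G$ contains a copy of $E$. Let $M$ be the $kE$-module obtained from Theorem B by extension of scalars. The induced module $kG\otimes_{kE}M$ has complexity $1$, and $M$ is a summand of its restriction to $E$. By Lemma \ref{AM1}, some indecomposable summand of the induced module is not algebraic. Projective modules are algebraic, so this summand has complexity $1$ and is periodic.
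\end{proof}

\begin{Remark}
Both constructions require $p$ to be odd. The Klein four-group has only three subgroups of order $2$, and its cohomology ring has no non-zero nilpotent class that could take the place of $\eta$.
\end{Remark}

\begin{thebibliography}{CPW}

\bibitem[Al1]{Al1} J.~Alperin, {\it On modules for the linear fractional groups}. In: Finite Groups (Sapporo and Kyoto, 1974), Japan Soc. Promotion Sci., Tokyo, 1976, 157--163.

\bibitem[Al2]{Al2} J.~Alperin, {\it A construction of endo-permutation modules}. J. Group Theory {\bf 4} (2001), 3--10.

\bibitem[At]{At} M.~Atiyah, {\it Vector bundles over an elliptic curve}. Proc. London Math. Soc. {\bf 7} (1957), 414--452.

\bibitem[Be]{Be} D.~Benson, {\it Representations and Cohomology II}. Cambridge Studies in Advanced Mathematics {\bf 31}, Cambridge University Press, 1991.

\bibitem[BC]{BC} D.~Benson and J.~Carlson, {\it Nilpotent elements in the Green ring}. J. Algebra {\bf 104} (1986), 329--350.

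\bibitem[Bo]{Bo} S.~Bouc, {\it Tensor induction of relative syzygies}. J. reine angew. Math. {\bf 523} (2000), 113--171.

\bibitem[Ca]{Ca} J.~Carlson, {\it Products and projective resolutions}. Proc. Sympos. Pure Math. {\bf 47}, Part 1 (1987), 399--408.

\bibitem[CFP]{CFP} J.~Carlson, E.~Friedlander and J.~Pevtsova, {\it Modules of constant Jordan type}. J. reine angew. Math. {\bf 614} (2008), 191--234.

\bibitem[CPW]{CPW} J.~Carlson, C.~Peng and W.~Wheeler, {\it Transfer maps and virtual projectivity}. J. Algebra {\bf 204} (1998), 286--311.

\bibitem[Co]{Co} S.~Conlon, {\it Certain representation algebras}. J. Austral. Math. Soc. {\bf 5} (1965), 83--99.

\bibitem[Cr]{Cr} D.~Craven, {\it Algebraic modules and the Auslander-Reiten quiver}. J. Pure Appl. Algebra {\bf 215} (2011), 221--231. Numbering as in arXiv:0801.2720.

\bibitem[Da]{Da} E.~Dade, {\it Endo-permutation modules over $p$-groups, I, II}. Ann. of Math. {\bf 107} (1978), 459--494, and {\bf 108} (1978), 317--346.

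\bibitem[Fa]{Fa} R.~Farnsteiner, {\it Categories of modules given by varieties of $p$-nilpotent operators}. arXiv preprint, October 2011.

\bibitem[Fe]{Fe} W.~Feit, {\it The Representation Theory of Finite Groups}. North-Holland, 1982.

\bibitem[FP]{FP} E.~Friedlander and J.~Pevtsova, {\it $\Pi$-supports for modules for finite group schemes}. Duke Math. J. {\bf 139} (2007), 317--368.

\end{thebibliography}

\end{document}
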